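\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ab}[1]{{#1}^{\operatorname{ab}}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\ulim}{\lim\nolimits_\omega}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the nilpotent shape theorem]{A short proof of the shape theorem\\ for ergodic families of metrics\\ on nilpotent groups}
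\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Cantrell and Furman on subadditive cocycles and random inner metrics over virtually nilpotent groups. We take an arbitrary scaling limit of the metric, compute it on horizontal segments, and show that these values determine it. No polygonal approximation is needed, and the only ergodic theorem used is Kingman's, for a single transformation. Pansu's theorem on asymptotic cones is not assumed; it is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Throughout, $\Gamma$ is an infinite group that is finitely generated and virtually nilpotent. Cantrell and Furman \cite{CF} proved a limit theorem that is at once
\begin{itemize}
\item[(i)] a subadditive ergodic theorem for actions of $\Gamma$;
\item[(ii)] an extension of Pansu's theorem \cite{P83} on the asymptotic cone of $\Gamma$ to stationary random metrics;
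\item[(iii)] a shape theorem for first passage percolation on Cayley graphs of $\Gamma$.
\end{itemize}
This note gives a short proof. The idea is to pass to the limit first. Along an ultrafilter, the rescaled random metric converges to some geodesic distance $D$ on a Carnot group. A value of $D$ can be computed from \emph{any} sequences representing its two arguments, so we may use base points at which Kingman's theorem holds uniformly. This computes $D$ on horizontal segments, and a geodesic distance is determined by those values.

Fix a finite symmetric generating set $S$ of $\Gamma$, with word length $|\cdot|_S$ and right-invariant metric $d(\alpha,\beta)=|\beta\alpha^{-1}|_S$. Fix also a torsion-free nilpotent normal subgroup $N$ of finite index. Associated with $N$ are a Carnot group $G_\infty$ with dilations $\delta_t$ and first layer $V_1$, rescaling maps $\scl_t:\Gamma\to G_\infty$, and a homomorphism $T\mapsto\ab{T}$ from $N$ onto a lattice $\Lambda\subset V_1$. These are recalled in \S\ref{sec:cone}. Conjugation by $\gamma\in\Gamma$ induces a linear map $A_\gamma$ of $V_1$, with $A_\gamma\ab{T}=\ab{(\gamma T\gamma^{-1})}$. A function $\Phi$ on $G_\infty$ is \textbf{homogeneous} if $\Phi\circ\delta_t=t\Phi$ for all $t>0$.

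Let $\Gamma\acts(X,m)$ be an ergodic probability measure preserving (p.m.p.) action. An $N$-invariant set of positive measure has at most $[\Gamma:N]$ translates, and they cover $X$ up to a null set. So $X$ splits into finitely many $N$-ergodic \textbf{components}, which $\Gamma$ permutes transitively. A \textbf{subadditive cocycle} is a measurable function $c:\Gamma\times X\to\bbR_+$ with
\[
c(\alpha\beta,x)\le c(\alpha,\beta.x)+c(\beta,x)\qquad(\alpha,\beta\in\Gamma).
\]

\begin{mthm}[Cantrell--Furman]\label{T:A}\hfill{}\\
Let $c$ be a subadditive cocycle over an ergodic p.m.p.\ action $\Gamma\acts(X,m)$, and let $0<k\le K<\infty$. Suppose that for a.e.\ $x\in X$:
\begin{itemize}
\item[{\rm(i)}] $k|\gamma|_S\le c(\gamma,x)\le K|\gamma|_S$ for all $\gamma\in\Gamma$;
\item[{\rm(ii)}] to each $\epsilon>0$ corresponds a finite $F\subset\Gamma$ such that, whenever $x'\in\Gamma.x$ and $\gamma\in\Gamma$, there is a factorization $\gamma=\theta_n\cdots\theta_1$ with $\theta_j\in F$ and
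\[
\sum_{j=1}^n c(\theta_j,\theta_{j-1}\cdots\theta_1.x')\le(1+\epsilon)\,c(\gamma,x').
\]
\end{itemize}
Then for each component $Y$ and a.e.\ $x\in Y$,
\begin{equation}\label{e:A}
c(\gamma,x)=\Phi_Y(\scl_1\gamma)+o(|\gamma|_S)\qquad(\gamma\to\infty\text{ in }\Gamma),
\end{equation}
where $\Phi_Y$ is given by Construction~\ref{cons}. No other continuous homogeneous function has this property. The norms defining the functions $\Phi_Y$ satisfy $\phi_{\gamma Y}\circ A_\gamma=\phi_Y$. If $\Gamma$ is nilpotent, or if $N$ acts ergodically, then $\Phi_Y$ does not depend on $Y$.
\end{mthm}

\begin{construction}[\cite{CF}]\label{cons}
Let $m_Y$ be the normalized restriction of $m$ to $Y$. For $T\in N$ and $w\in\Lambda$ put
\[
\overline c(T)=\int c(T,y)\,dm_Y(y),\qquad
f(w)=\inf_{\ab{T}=w}\overline c(T),\qquad
\phi_Y(w)=\lim_{n\to\infty}\frac{f(nw)}{n}.
\]
The functions $\overline c$ and $f$ are subadditive, and $f$ lies between two positive multiples of a Euclidean norm, the lower bound coming from (i). Hence the limit exists, and $\phi_Y$ extends by homogeneity and continuity to a \textbf{norm} on $V_1$. Here and below, norms and distances need not be symmetric. Let $d_{\phi_Y}$ be the Carnot--Carath\'eodory distance of this norm, and set $\Phi_Y(g)=d_{\phi_Y}(e,g)$.
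\end{construction}

A metric is \textbf{inner} if for each $\epsilon>0$ there is $R$ such that any two points are joined by a finite chain whose steps are at most $R$ and whose total length is at most $1+\epsilon$ times their distance.

\begin{mthm}[Cantrell--Furman]\label{T:B}\hfill{}\\
Let $\Gamma\acts(X,m)$ be an ergodic p.m.p.\ action and $(d_x)_{x\in X}$ a measurable family of inner metrics on $\Gamma$. Suppose that $kd\le d_x\le Kd$ for constants $0<k\le K<\infty$, and that $d_x(\alpha,\beta)=d_{\gamma.x}(\alpha\gamma^{-1},\beta\gamma^{-1})$ for all $\alpha,\beta,\gamma\in\Gamma$. Let $\phi=\phi_Y$ be the norm obtained from $c(\gamma,x)=d_x(e,\gamma)$ and any one component $Y$. Then for a.e.\ $x\in X$,
\[
(\Gamma,\tfrac1t d_x,e)\longrightarrow(G_\infty,d_\phi,e)\qquad(t\to\infty)
\]
in the pointed Gromov--Hausdorff sense.
\end{mthm}

When $X$ is a point this is Pansu's theorem. Another example is first passage percolation: the edges of a Cayley graph of $\Gamma$ receive stationary ergodic lengths in $[k,K]$, and $d_x$ is the resulting path metric.

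\begin{mcor}\label{C:C}\hfill{}\\
In the setting of Theorem~\ref{T:B}, for each component $Y$ and a.e.\ $x\in Y$, the rescaled balls $\scl_t\{\gamma\mid d_x(e,\gamma)<t\}$ converge to $\{\Phi_Y\le1\}$ in Hausdorff distance.
\end{mcor}

We now compare the proof with earlier work.

(1) For $\Gamma=\bbZ^d$ these results go back to Boivin \cite{Bo} and Bj\"orklund \cite{Bj}. For independent edge lengths they are due to Benjamini and Tessera \cite{BT}. All three papers allow unbounded passage times.

(2) The proof in \cite{CF} starts from Pansu's theorem and approximates curves in $G_\infty$ by polygonal paths $T_l^n\cdots T_1^n$. It then establishes an ergodic theorem along such paths. This takes a lemma of Austin \cite{Au}, commutator estimates for perturbed paths, and an induction on the number of sides. Upper and lower bounds are proved separately, and then again for Theorem~\ref{T:B}. None of these steps appears below. Auffinger and Gorski \cite[Appendix~C]{AG} supplied a step needed in \cite{CF} for Gromov--Hausdorff convergence.

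(3) Coletti and de Lima \cite{CL} prove the theorem under weaker hypotheses than (i) and (ii), a generality we do not pursue. They retain polygonal approximation, and handle moving base points with the ergodic theorem for word balls. Approximation by broken horizontal lines is also the method of \cite{DDMM} for homogenization on Carnot groups.

(4) Our contribution is the arrangement of the argument; its ingredients have precedents. Moving a base point to a nearby good one is done in \cite{CF,CL}. It is also standard in stochastic homogenization, where it is usually attributed to Varadhan (see e.g.\ \cite{AS}). We justify the move by a first moment computation modelled on the Marcinkiewicz integral \cite[Ch.~I, \S2]{St}. Lemma~\ref{L:tangent} is Pansu's differentiation theorem \cite{P89} in the easy case of curves, and we include its proof. Recovering a geodesic distance from its horizontal derivatives is a known principle; see \cite{EP}.

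\begin{remark}\label{R:components}
The statement in \cite{CF} names a single $\Phi$, constructed after passing to a finite index subgroup and one of its ergodic components. Read literally, it also asserts that $c(\gamma,x)-c(\gamma,x')=o(|\gamma|_S)$ for $x,x'$ in different components. Coletti and de Lima \cite{CL} observed that this can fail, and the formulation by components is theirs.

For example, let $\Gamma=\bbZ^2\rtimes\langle\sigma\rangle$, where $\sigma$ swaps the coordinates, act on $X=\Gamma/\bbZ^2=\{0,1\}$. Put $\nu_0(a,b)=|a|+2|b|$ and $\nu_1=\nu_0\circ\sigma$. For $\gamma=w\sigma^j$ with $w\in\bbZ^2$ and $j\in\{0,1\}$, let $c(\gamma,x)=\nu_{\gamma.x}(w)+j$. This subadditive cocycle satisfies (i) and (ii), but at $\gamma=(n,0)$, $n>0$, it takes the two values $n$ and $2n$.

By its uniqueness clause, Theorem~\ref{T:A} gives the literal statement whenever that statement is true. Theorem~\ref{T:B} needs no correction.
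\end{remark}

\subsection*{Plan of the paper}
Section~\ref{sec:cone} lists the classical facts we use and defines the scaling limits $D$. Section~\ref{sec:prep} proves one geometric and one ergodic proposition. Section~\ref{sec:proof} combines them.

\section{Scaling limits on the Carnot group}\label{sec:cone}

\subsection{The graded group}\hfill{}\\
By Mal'cev's theorem, $N$ is a cocompact lattice in a simply connected nilpotent Lie group $G$. Let $\mfg=\mfg^1\supset\mfg^2\supset\cdots$ be the lower central series of its Lie algebra. Choose subspaces $V_1,\dots,V_r$ with $\mfg^j=V_j\oplus\dots\oplus V_r$, and let $\delta_t$ act on $V_j$ as multiplication by $t^j$. Write $g*h=\log(\exp g\exp h)$ for $g,h\in\mfg$. Since $[\mfg^i,\mfg^j]\subset\mfg^{i+j}$, the Baker--Campbell--Hausdorff formula shows that $\delta_{1/t}(\delta_tg*\delta_th)$ is a polynomial in $g$, $h$ and $1/t$. So the limit
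\begin{equation}\label{e:BCH}
gh:=\lim_{t\to\infty}\delta_{1/t}(\delta_tg*\delta_th)
\end{equation}
exists, uniformly on compact sets.

The vector space $\mfg$ with the product \eqref{e:BCH} is the \textbf{Carnot group} $G_\infty$, in exponential coordinates. Its identity is $e=0$, the inverse of $g$ is $-g$, and each $\delta_t$ is an automorphism. The projection $\pi:\mfg\to V_1$ is a homomorphism to $(V_1,+)$ for both products, and $\ab{T}:=\pi(\log T)$ for $T\in N$. Fix a Euclidean norm $|\cdot|$ on $\mfg$ and put
\[
\|g\|=\max_j|g_j|^{1/j}\qquad(g=g_1+\dots+g_r,\ g_j\in V_j).
\]
This function is continuous, proper and homogeneous, and $\|g^{-1}\|=\|g\|$.

We use two classical estimates of Bass \cite{Ba} and Guivarc'h \cite{Gu}; see also \cite{Br}. There are constants $C,Q\ge1$ such that
\begin{gather}
C^{-1}R^Q\le\#\{\gamma\in N\mid|\gamma|_S\le R\}\le CR^Q\qquad(R\ge1),\label{e:growth}\\
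C^{-1}\|\log\gamma\|\le|\gamma|_S\le C\|\log\gamma\|\qquad(\gamma\in N).\label{e:Gui}
\end{gather}
Choose representatives for the cosets of $N$, including $e$, and write each $\gamma\in\Gamma$ as $\sigma\dot\gamma$ with $\sigma$ a representative and $\dot\gamma\in N$. Then $d(\gamma,\dot\gamma)$ is bounded. Define
\[
\scl_t\gamma=\delta_{1/t}\log\dot\gamma .
\]

\subsection{Carnot--Carath\'eodory distances}\hfill{}\\
Call $D:G_\infty\times G_\infty\to\bbR_+$ a \textbf{regular distance} if it satisfies the triangle inequality and, for some constant $C_D$,
\[
C_D^{-1}\|hg^{-1}\|\le D(g,h)\le C_D\|hg^{-1}\|\qquad(g,h\in G_\infty).
\]
No invariance is assumed. A regular distance is continuous, because
\begin{equation}\label{e:cont}
|D(g,h)-D(g',h')|\le C_D\bigl(\|g'g^{-1}\|+\|h'h^{-1}\|\bigr).
\end{equation}
It is \textbf{geodesic} if for all $g,h$ there is a curve $\xi:[0,1]\to G_\infty$ from $g$ to $h$ with
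\begin{equation}\label{e:geod}
D(\xi(s),\xi(s'))\le(s'-s)\,D(g,h)\qquad(s<s').
\end{equation}

A curve $\xi:[0,1]\to G_\infty$ is \textbf{$L$-Lipschitz} if $\|\xi(s')\xi(s)^{-1}\|\le L|s'-s|$ for all $s,s'$. Its projection $\pi\xi$ is then Lipschitz in the Euclidean sense. Given a norm $\phi$ on $V_1$, we set
\[
\len_\phi(\xi)=\int_0^1\phi\bigl((\pi\xi)'(s)\bigr)\,ds .
\]
A piecewise smooth curve is \textbf{admissible} if its velocity, right-translated to $e$, lies in $V_1$; the translated velocity then equals $(\pi\xi)'$. The \textbf{Carnot--Carath\'eodory distance} $d_\phi(g,h)$ is the infimum of the above integral over admissible curves from $g$ to $h$. It is right-invariant and scales by $t$ under $\delta_t$. By Chow's theorem in its ball-box form (see \cite{LD}), $d_\phi$ is a regular distance. In particular, admissible curves are Lipschitz.

\subsection{From a cocycle to its scaling limits}\hfill{}\\
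Fix scales $t_i\to\infty$ and a non-principal ultrafilter $\omega$ on $\bbN$. A sequence $(\gamma_i)$ in $\Gamma$ \textbf{represents} $g\in G_\infty$, written $\gamma_i\rightsquigarrow g$, if $|\gamma_i|_S=O(t_i)$ and $\ulim\scl_{t_i}\gamma_i=g$.

\begin{lemma}\label{L:rep}\hfill{}
\begin{itemize}
\item[{\rm(a)}] Every sequence with $|\gamma_i|_S=O(t_i)$ represents a point, and every point is represented by a sequence in $N$.
\item[{\rm(b)}] If $\alpha_i\rightsquigarrow g$ and $\beta_i\rightsquigarrow h$ lie in $N$, then $\beta_i\alpha_i^{\pm1}\rightsquigarrow hg^{\pm1}$. If $T\in N$ and $s>0$, then $T^{\lfloor st_i\rfloor}\rightsquigarrow s\ab{T}$.
\item[{\rm(c)}] If $\alpha_i\rightsquigarrow g$ and $\beta_i\rightsquigarrow h$ lie in $\Gamma$, then
\[
C^{-1}\|hg^{-1}\|\le\ulim d(\alpha_i,\beta_i)/t_i\le C\|hg^{-1}\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The first claim of (a) holds because $\scl_{t_i}\gamma_i$ is bounded, by \eqref{e:Gui}. Given $g$, cocompactness provides $\gamma_i\in N$ with $\log\gamma_i=u_i*\delta_{t_i}g$ and $u_i$ bounded. Then $\gamma_i\rightsquigarrow g$ by \eqref{e:BCH} and \eqref{e:Gui}. Part (b) follows from \eqref{e:BCH} and $\log T^n=n\log T$. For (c), apply \eqref{e:Gui} to $\dot\beta_i\dot\alpha_i^{-1}\rightsquigarrow hg^{-1}$.
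\end{proof}

Let $c$ be as in Theorem~\ref{T:A}. After removing an invariant null set, we may assume that its hypotheses hold at every $x$. The function
\[
d_x(\alpha,\beta):=c(\beta\alpha^{-1},\alpha.x)
\]
satisfies the triangle inequality and $kd\le d_x\le Kd$. Hence
\begin{equation}\label{e:move}
|d_x(\alpha,\beta)-d_x(\alpha',\beta')|\le K\bigl(d(\alpha,\alpha')+d(\beta,\beta')\bigr).
\end{equation}

\begin{lemma}\label{L:limit}
For every $x$, the formula
\[
D(g,h)=\ulim d_x(\alpha_i,\beta_i)/t_i\qquad(\alpha_i\rightsquigarrow g,\ \beta_i\rightsquigarrow h)
\]
does not depend on the representing sequences, and defines a geodesic regular distance. We call $D$ a \textbf{scaling limit} of $d_x$.
\end{lemma}

\begin{proof}
Lemma~\ref{L:rep} and \eqref{e:move} show that $D$ is well defined and regular. Fix $\epsilon>0$. By (ii), applied with $x'=\alpha_i.x$, there is a chain from $\alpha_i$ to $\beta_i$ of $d_x$-length at most $(1+\epsilon)d_x(\alpha_i,\beta_i)$ whose steps are bounded independently of $i$. Let $\mu_i$ be the first point at which half its length has been covered. Then $|\mu_i|_S=O(t_i)$ by (i), so $(\mu_i)$ represents a point $p_\epsilon$, and
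\[
\max\{D(g,p_\epsilon),D(p_\epsilon,h)\}\le\tfrac{1+\epsilon}{2}D(g,h).
\]
As $\epsilon\to0$ these points stay in a compact set, and any limit point is a midpoint from $g$ to $h$. Taking midpoints repeatedly defines $\xi$ on the dyadic rationals so that \eqref{e:geod} holds, and $\xi$ extends to $[0,1]$ by continuity.
\end{proof}

\section{Two tools for the main proofs}\label{sec:prep}

\subsection{Horizontal segments determine a geodesic distance}

\begin{prop}\label{P:rigid}
Let $\phi$ be a norm on $V_1$, and let $D$ be a geodesic regular distance with
\begin{equation}\label{e:horiz}
D(g,vg)=\phi(v)\qquad(g\in G_\infty,\ v\in V_1).
\end{equation}
Then $D=d_\phi$.
\end{prop}

\begin{lemma}\label{L:tangent}
If $\xi$ is an $L$-Lipschitz curve and $\pi\xi$ has derivative $v$ at $s<1$, then
$\delta_{1/\epsilon}\bigl(\xi(s+\epsilon)\xi(s)^{-1}\bigr)\to v$ as $\epsilon\searrow0$.
\end{lemma}

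\begin{proof}
The curves $\eta_\epsilon(\tau)=\delta_{1/\epsilon}(\xi(s+\epsilon\tau)\xi(s)^{-1})$, $\tau\in[0,1]$, are $L$-Lipschitz and start at $e$. By Arzel\`a--Ascoli, it suffices to show that $\eta(1)=v$ for every subsequential limit $\eta$ as $\epsilon\to0$. Such an $\eta$ is $L$-Lipschitz, and $\pi\eta(\tau)=\tau v$. So the increment $\eta(\tau+u)\eta(\tau)^{-1}$ has $V_1$-component $uv$, and its $V_j$-component has size at most $(L|u|)^j$. That is,
\[
\eta(\tau+u)=\bigl(uv+O(u^2)\bigr)\,\eta(\tau).
\]
Thus $\eta$ is the integral curve through $e$ of the right-invariant vector field given by $v$, namely $\eta(\tau)=\tau v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
The distance $d_\phi$ also satisfies \eqref{e:horiz}. Indeed, the segment $\tau\mapsto(\tau v)g$ has length $\phi(v)$, and no curve from $g$ to $vg$ is shorter, by Jensen's inequality.

Let $D'$ be either $D$ or $d_\phi$, and let $\xi$ be a Lipschitz curve. If $v=(\pi\xi)'(s)$ exists, Lemma~\ref{L:tangent} gives $\|\xi(s+\epsilon)\xi(s)^{-1}(\epsilon v)^{-1}\|=o(\epsilon)$. By \eqref{e:cont} and \eqref{e:horiz}, for a.e.\ $s$,
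\begin{equation}\label{e:speed}
D'(\xi(s),\xi(s+\epsilon))=\epsilon\,\phi\bigl((\pi\xi)'(s)\bigr)+o(\epsilon)\qquad(\epsilon\searrow0).
\end{equation}
Hence the Lipschitz function $s\mapsto D'(\xi(0),\xi(s))$ has derivative at most $\phi((\pi\xi)'(s))$ almost everywhere, and so
\begin{equation}\label{e:len}
D'(\xi(0),\xi(1))\le\len_\phi(\xi).
\end{equation}
Taking $D'=D$ and $\xi$ admissible gives $D\le d_\phi$. Conversely, let $\xi$ be as in \eqref{e:geod}. It is Lipschitz, and \eqref{e:speed} for $D$ gives $\phi((\pi\xi)')\le D(g,h)$ a.e. Now \eqref{e:len} for $d_\phi$ gives $d_\phi(g,h)\le\len_\phi(\xi)\le D(g,h)$.
\end{proof}

\subsection{Return times represent every point}

\begin{prop}\label{P:return}
Let $N\acts(Y,m_Y)$ be an ergodic p.m.p.\ action, and let $E\subset Y$ have positive measure. Then a.e.\ $y\in Y$ has the following property: for every choice of $(t_i)$ and $\omega$, every $g\in G_\infty$ is represented by a sequence $\alpha_i\in N$ with $\alpha_i.y\in E$.
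\end{prop}

\begin{proof}
Put $\rho(y)=2+\min\{|\beta|_S\mid\beta\in N,\ \beta.y\in E\}$. By ergodicity $\rho$ is finite on an invariant conull set, and there $|\rho(\beta.y)-\rho(\gamma.y)|\le d(\beta,\gamma)$ for $\beta,\gamma\in N$. It suffices to show that for a.e.\ $y$,
\begin{equation}\label{e:sublinear}
\rho(\gamma.y)=o(|\gamma|_S)\qquad(\gamma\to\infty\text{ in }N).
\end{equation}
Indeed, take $\gamma_i\rightsquigarrow g$ in $N$. Then \eqref{e:sublinear} gives $\alpha_i\in N$ with $\alpha_i.y\in E$ and $d(\gamma_i,\alpha_i)=o(t_i)$, and $\alpha_i\rightsquigarrow g$ by Lemma~\ref{L:rep}(a),(c).

For $L\in\bbN$ consider the series
\[
W_L(y)=\sum_{\beta\in N}\mathbf 1_{\{|\beta|_S\le L\rho(\beta.y)\}}\,\rho(\beta.y)^{-Q}.
\]
Integrate term by term, substituting $z=\beta.y$. By \eqref{e:growth},
\[
\int W_L\,dm_Y=\int\frac{\#\{\beta\in N\mid|\beta|_S\le L\rho(z)\}}{\rho(z)^Q}\,dm_Y(z)\le CL^Q .
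\]
So for a.e.\ $y$ all the sums $W_L(y)$ are finite.

Suppose that \eqref{e:sublinear} fails at such a $y$. Then for some $\epsilon>0$, infinitely many $\gamma\in N$ satisfy $\ell:=\rho(\gamma.y)\ge\epsilon|\gamma|_S$. Fix $L\ge1+2/\epsilon$. Every $\beta\in N$ in the ball of radius $\ell/2$ about such a $\gamma$ satisfies
\[
\ell/2\le\rho(\beta.y)\le3\ell/2,\qquad|\beta|_S\le\ell/\epsilon+\ell/2\le L\rho(\beta.y).
\]
By \eqref{e:growth}, this ball contributes at least $C^{-1}(\ell/2)^Q(3\ell/2)^{-Q}=C^{-1}3^{-Q}$ to $W_L(y)$. The values of $\ell$ are unbounded, and two such balls are disjoint if their values of $\ell$ have ratio greater than $3$. Hence $W_L(y)=\infty$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{T:A} and \ref{T:B}}\label{sec:proof}

Fix a component $Y$, and let $\overline c$, $f$, $\phi=\phi_Y$ and $\Phi=\Phi_Y$ be as in Construction~\ref{cons}.

\subsection{Every scaling limit equals $d_\phi$}\label{sub:identify}\hfill{}\\
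Let $T\in N$. Kingman's theorem \cite{Ki}, for the possibly non-ergodic transformation $T$ of $Y$, says that $c(T^n,y)/n$ converges a.e.\ to a function whose integral is
\[
\lambda(T):=\lim_{n\to\infty}\overline c(T^n)/n=\inf_{n\ge1}\overline c(T^n)/n .
\]
For any $\epsilon>0$, this function is less than $\lambda(T)+\epsilon$ on a set of positive measure, and greater than $\lambda(T)-\epsilon$ on a set of positive measure. So for some $M=M(T,\epsilon)$ both of the sets
\begin{align*}
E^+_{T,\epsilon}&=\{y\in Y\mid c(T^n,y)\le(\lambda(T)+\epsilon)n\ \text{ for all }n\ge M\},\\
E^-_{T,\epsilon}&=\{y\in Y\mid c(T^n,y)\ge(\lambda(T)-\epsilon)n\ \text{ for all }n\ge M\}
\end{align*}
have positive measure. Let $Y_0\subset Y$ be a conull set on which the conclusion of Proposition~\ref{P:return} holds for the countably many sets $E^\pm_{T,\epsilon}$ with $T\in N$ and $\epsilon$ rational. The set $Y_0$ does not depend on $(t_i)$ or $\omega$.

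Let $x\in Y_0$, and let $D$ be any scaling limit of $d_x$. We claim that
\begin{equation}\label{e:key}
D\bigl(g,(s\ab{T})g\bigr)=s\lambda(T)\qquad(g\in G_\infty,\ T\in N,\ s>0).
\end{equation}
Represent $g$ by $\alpha_i\in N$ with $\alpha_i.x\in E^+_{T,\epsilon}$, and put $n_i=\lfloor st_i\rfloor$. By Lemma~\ref{L:rep}(b), $T^{n_i}\alpha_i\rightsquigarrow(s\ab{T})g$. Therefore
\[
D\bigl(g,(s\ab{T})g\bigr)=\ulim c(T^{n_i},\alpha_i.x)/t_i\le s(\lambda(T)+\epsilon).
\]
Representing $g$ by returns to $E^-_{T,\epsilon}$ instead shows that the same number is at least $s(\lambda(T)-\epsilon)$. This proves \eqref{e:key}.

Next we identify $\lambda$. If $U\in N$ and $\ab{U}=n\ab{T}$, then \eqref{e:key} gives $n\lambda(T)=\lambda(U)\le\overline c(U)$. Taking the infimum over $U$, we get
\[
n\lambda(T)\le f(n\ab{T})\le\overline c(T^n).
\]
Dividing by $n$ and letting $n\to\infty$ gives
\begin{equation}\label{e:lambda}
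\lambda(T)=\phi(\ab{T}).
\end{equation}
The vectors $s\ab{T}$ are dense in $V_1$, and $D$ and $\phi$ are continuous. So \eqref{e:key} implies \eqref{e:horiz}, and Proposition~\ref{P:rigid} gives $D=d_\phi$.

It follows that for every $x\in Y_0$ and $R>0$,
\begin{equation}\label{e:uniform}
\lim_{t\to\infty}\ \max_{|\alpha|_S,|\beta|_S\le Rt}\Bigl|\tfrac1t d_x(\alpha,\beta)-d_\phi(\scl_t\alpha,\scl_t\beta)\Bigr|=0 .
\end{equation}
Otherwise the difference would stay away from $0$ along some $t_i\to\infty$ and $\alpha_i,\beta_i$. These sequences would represent points $g,h$, and the corresponding scaling limit would have $D(g,h)\ne d_\phi(g,h)$.

\subsection{Proof of Theorem~\ref{T:A}}\hfill{}\\
Take $\alpha=e$, $\beta=\gamma$ and $t=|\gamma|_S$ in \eqref{e:uniform}. Since $t\,\Phi(\scl_t\gamma)=\Phi(\scl_1\gamma)$, this gives \eqref{e:A}. If a continuous homogeneous function $\Psi$ satisfies \eqref{e:A} in place of $\Phi$ at some $x\in Y_0$, and $\gamma_i\rightsquigarrow g$, then $\Psi(g)=\ulim c(\gamma_i,x)/t_i=\Phi(g)$. This proves uniqueness.

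It remains to compare the components. For $\gamma\in\Gamma$ and $T\in N$, \eqref{e:move} gives
\[
|c(\gamma T^n\gamma^{-1},\gamma.x)-c(T^n,x)|=|d_x(\gamma,\gamma T^n)-d_x(e,T^n)|\le2K|\gamma|_S .
\]
Integrate over $Y$, divide by $n$, and apply \eqref{e:lambda} to $Y$ and to $\gamma Y$. The result is $\phi_{\gamma Y}\circ A_\gamma=\phi_Y$. The map $A_\gamma$ has finite order, since a power of $\gamma$ lies in $N$. If $\Gamma$ is nilpotent then $A_\gamma$ is also unipotent, since $(A_\gamma-1)\ab{T}=\ab{(\gamma T\gamma^{-1}T^{-1})}$. In that case $A_\gamma=1$ and all the norms agree. If $N$ acts ergodically there is only one component. \qed

\subsection{Proofs of Theorem~\ref{T:B} and Corollary~\ref{C:C}}\hfill{}\\
By equivariance, $c(\gamma,x)=d_x(e,\gamma)$ is a subadditive cocycle with $d_x(\alpha,\beta)=c(\beta\alpha^{-1},\alpha.x)$. It satisfies (i). Innerness gives (ii), because steps of bounded $d_x$-length have bounded word length. So \S\ref{sub:identify} applies.

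Let $x\in Y_0$ and $R>0$, and put $B_t=\{\gamma\mid d_x(e,\gamma)<Rt\}$. Elements of $B_t$ have word length at most $Rt/k$. By \eqref{e:uniform}, the pointed map $\scl_t:(B_t,\frac1td_x)\to(G_\infty,d_\phi)$ changes distances by $o(1)$, and its image lies in $\{\Phi\le R+o(1)\}$.

Moreover, for $\epsilon>0$ and large $t$, every point of $\{\Phi\le R-\epsilon\}$ is within $\epsilon$ of this image. Suppose instead that $g_i$ are counterexamples at scales $t_i\to\infty$. Put $g=\ulim g_i$ and choose $\gamma_i\rightsquigarrow g$. Then $\ulim d_x(e,\gamma_i)/t_i=\Phi(g)<R$. So for $\omega$-almost all $i$ we have $\gamma_i\in B_{t_i}$ and $d_\phi(\scl_{t_i}\gamma_i,g_i)<\epsilon$, a contradiction.

These properties give pointed Gromov--Hausdorff convergence for $x\in Y_0$, and with $R=1$ they give Corollary~\ref{C:C}. Finally, by ergodicity, for a.e.\ $x\in X$ there is $\gamma\in\Gamma$ with $\gamma.x\in Y_0$. The isometry $\alpha\mapsto\alpha\gamma^{-1}$ from $(\Gamma,d_x)$ to $(\Gamma,d_{\gamma.x})$ moves the base point a fixed distance, which vanishes under rescaling. Hence $(\Gamma,\frac1td_x,e)$ has the same limit $(G_\infty,d_\phi,e)$. \qed

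\begin{thebibliography}{99}

\bibitem{AS} S.~N.~Armstrong and P.~E.~Souganidis, \emph{Stochastic homogenization of level-set convex Hamilton--Jacobi equations}, arXiv:1203.6303.

\bibitem{AG} A.~Auffinger and C.~Gorski, \emph{Asymptotic shapes for stationary first passage percolation on virtually nilpotent groups}, arXiv:2110.00055.

\bibitem{Au} T.~Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, with an appendix by L.~Bowen, Groups Geom. Dyn. \textbf{10} (2016), 117--154.

\bibitem{Ba} H.~Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) \textbf{25} (1972), 603--614.

\bibitem{BT} I.~Benjamini and R.~Tessera, \emph{First passage percolation on nilpotent Cayley graphs}, Electron. J. Probab. \textbf{20} (2015), no.~99.

\bibitem{Bj} M.~Bj\"orklund, \emph{The asymptotic shape theorem for generalized first passage percolation}, Ann. Probab. \textbf{38} (2010), 632--660.

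\bibitem{Bo} D.~Boivin, \emph{First passage percolation: the stationary case}, Probab. Theory Related Fields \textbf{86} (1990), 491--499.

\bibitem{Br} E.~Breuillard, \emph{Geometry of locally compact groups of polynomial growth and shape of large balls}, Groups Geom. Dyn. \textbf{8} (2014), 669--732.

\bibitem{CF} M.~Cantrell and A.~Furman, \emph{Asymptotic shapes for ergodic families of metrics on nilpotent groups}, Groups Geom. Dyn. \textbf{11} (2017), 1307--1345; arXiv:1508.00244.

\bibitem{CL} C.~F.~Coletti and L.~R.~de~Lima, \emph{Asymptotic shape of subadditive processes on groups of polynomial growth}, arXiv:2312.07811.

\bibitem{DDMM} N.~Dirr, F.~Dragoni, P.~Mannucci and C.~Marchi, \emph{Stochastic homogenization for functionals with anisotropic rescaling and non-coercive Hamilton--Jacobi equations}, arXiv:1707.00553.

\bibitem{EP} F.~Essebei and E.~Pasqualetto, \emph{Variational problems concerning sub-Finsler metrics in Carnot groups}, arXiv:2202.08634.

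\bibitem{Gu} Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem{Ki} J.~F.~C.~Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{LD} E.~Le~Donne, \emph{Metric Lie groups. Carnot--Carath\'eodory spaces from the homogeneous viewpoint}, arXiv:2410.07291.

\bibitem{P83} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem{P89} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

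\end{thebibliography}

\end{document}
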